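\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{cleveref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}

\title{On the Artin twists computed by Brauer relations}
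\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite group and $p$ a prime. The regulator constants of the Brauer relations of $G$ single out a set $\bT_{G,p}$ of self-dual representations, whose multiplicities in $p^\infty$-Selmer groups are given modulo $2$ by local invariants. T.~and V.~Dokchitser asked for an intrinsic description of this set. We give one for all $G$ and all $p$, in the form of an induction theorem whose generators are explicit characters. As a consequence, the familiar dihedral twists generate $\bT_{G,p}$ for every $G$ if and only if $p\equiv 3\pmod 4$. For $p=2$ and $p=5$ they fail to do so in a group of order $320$. For symmetric groups, we characterize $\bT_{G,p}$ by the parities of composition multiplicities when $p$ is odd, and of eigenvalue multiplicities when $p=2$.
\end{abstract}

\maketitle
\tableofcontents

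%%----------------------------------------------------------------
\section{Introduction}

Let $E$ be an elliptic curve over a number field $F$, and let $F'/F$ be a Galois extension with group $G$. For a self-dual representation $\tau$ of $G$, the $p$-parity conjecture predicts that the root number $w(E/F,\tau)$ gives the parity of the multiplicity of $\tau$ in the dual $p^\infty$-Selmer group of $E/F'$. One of the main approaches to this conjecture is the method of regulator constants of T.~and V.~Dokchitser \cite{DD10,DD09a,DD09b}. The set of twists to which the method applies depends only on $G$ and $p$, and is defined as follows.

A \emph{Brauer relation} is a virtual $G$-set $\Theta=\sum_S n_S[G/S]$ whose permutation character is zero. If $V$ is a self-dual $\Q_pG$-representation with a non-degenerate invariant pairing $b$, the \emph{regulator constant}
\[
\cC_\Theta(V)=\prod_S\det\bigl(\tfrac1{|S|}b\,\big|\,V^S\bigr)^{n_S}\in\Q_p^\times/\Q_p^{\times2}
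\]
does not depend on $b$. Let $\bT_{\Theta,p}$ be the set of self-dual $\overline\Q_pG$-representations $\tau$ such that
\[
\langle\tau,V\rangle\equiv\ord_p\cC_\Theta(V)\pmod 2
\]
for all such $V$, and put $\bT_{G,p}=\bigcup_\Theta\bT_{\Theta,p}$. By \cite[Theorem 1.6]{DD09a}, the $p$-parity conjecture holds for all $\tau\in\bT_{G,p}$, provided that the primes of additive reduction above $2$ and $3$ have cyclic decomposition groups. The method has since been extended to curves with automorphisms by Dokchitser--Green--Konstantinou--Morgan \cite{DGKM} and Morgan \cite{Mor}, and to more general relations by Aylward \cite{Ayl}.

The definition of $\bT_{G,p}$ involves all Brauer relations and the determinants of explicit matrix representations. The lack of an intrinsic description was noted in \cite{DD09b}, and the problem of finding one was posed in \cite[Remark 1.8]{DD09a}. It is shown in \cite{DD09a} that the elements of $\bT_{G,p}$ have even dimension and trivial determinant, and that the set has good functorial properties. The basic examples are the twists $\rho+1+\det\rho$ of dihedral groups, which were also studied by Mazur--Rubin \cite{MR}. Bartel--Dokchitser \cite{BD} classified the Brauer relations of all finite groups, and determined when the regulator constant of the trivial representation can have a non-trivial $p$-part. Regulator constants of particular relations were computed by Bartel--Page \cite{BP}, and those of integral representations were studied in \cite{Bar,Tor,Cap}. These results do not determine $\bT_{G,p}$. In this paper, we determine it for every finite group and every prime.

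\subsection{Statement of main results}
Call two virtual characters of $G$ \emph{equivalent} if their difference has even inner product with every self-dual $\Q_pG$-representation. Whether a self-dual representation lies in $\bT_{G,p}$ depends only on its equivalence class. An object is \emph{lifted} from a subquotient $L/N$ of $G$ if it is obtained by applying $\Ind_L^G\Inf_{L/N}^L$.

Suppose first that $p$ is odd. Let $H=C_p\rtimes Q$ with $p\nmid|Q|$, and let $Q_0$ be the centralizer of $C_p$ in $Q$. A \emph{twin pair} is a pair $\{\chi,\chi'\}$ of distinct self-dual irreducible characters of $Q$ with the same restriction to $Q_0$. For an irreducible character $\chi$ of $Q$, put
\[
\widehat\chi=\Ind_{C_p\times Q_0}^H(\lambda\otimes\xi),
\]
where $\lambda$ is a non-trivial linear character of $C_p$ and $\xi$ is an irreducible constituent of $\chi|_{Q_0}$. For a virtual permutation character $x$ of $Q$ that vanishes on $Q_0$, define
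\begin{equation}\label{eq:tau x}
\tau_x=\sum(\chi+\chi'+\widehat\chi),
\end{equation}
where the sum runs over the twin pairs whose members have odd multiplicity in $x$.

\begin{theorem}[\Cref{thm:odd}]\label{IntroThm:odd}
Let $G$ be a finite group and $p$ an odd prime. A self-dual representation lies in $\bT_{G,p}$ if and only if it is equivalent to a sum of characters $\tau_x$ lifted from subquotients $C_p\rtimes Q$ of $G$.
\end{theorem}

It is enough to use a finite list of characters $x$, which can be read off from the irreducible rational representations of $2$-subquotients of $G$; see \Cref{thm:odd}.

Now let $p=2$. Consider a group $H=C\rtimes P$, where $C$ is cyclic of odd squarefree order and $P$ is a $2$-group, and let $K=C_P(C)$. We say that $H$ is of \emph{split dihedral type} if
\begin{itemize}
\item[(1)] $K$ is dihedral of order at least $8$, and
\item[(2)] $C_K(u)$ has a complement in $C_P(u)$ for every $u\in K$ with $u^2=1$.
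\end{itemize}
For such a group, choose a faithful irreducible character $\rho$ of $K$ and define
\begin{equation}\label{eq:tau H}
\tau_H=\sum_\lambda\Ind_{C\times K}^H\bigl(\lambda\otimes(\rho+1+\det\rho)\bigr),
\end{equation}
where $\lambda$ runs over representatives for the $P$-orbits of faithful linear characters of $C$. When $C=1$, this is the usual twist of a dihedral $2$-group.

\begin{theorem}[\Cref{thm:two}]\label{IntroThm:two}
Let $G$ be a finite group. A self-dual representation lies in $\bT_{G,2}$ if and only if it is equivalent to a sum of lifts of regular characters of subquotients $C_2\times C_2$ and of characters $\tau_H$ of subquotients $H$ of split dihedral type.
\end{theorem}

By a \emph{dihedral twist} of $G$ we mean a character $\Ind_L^G(\rho+1+\det\rho)$, where $\rho$ is a two-dimensional orthogonal representation of a subgroup $L$, whose image is the dihedral group $D_{2p}$ of order $2p$ if $p$ is odd, and is a $2$-group if $p=2$. Up to equivalence, these include the twists of $D_{2p^n}$ in \cite[Example 1.9]{DD09a}. Whether the other generators are needed depends on $p$ modulo $4$.

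\begin{theorem}[\Cref{thm:dihedral}]\label{IntroThm:dihedral}
If $p\equiv3\pmod4$, then for every finite group $G$, every element of $\bT_{G,p}$ is equivalent to a sum of dihedral twists. If $p\equiv1\pmod4$, this fails for a group of order $64p$. If $p=2$, it fails for a group of order $320$.
\end{theorem}

Finally, for symmetric groups the answer can be given by equations.

\begin{theorem}[\Cref{thm:symmetric}]\label{IntroThm:symmetric}
Let $\tau$ be a representation of $S_n$.
\begin{itemize}
\item[(1)] For odd $p$, we have $\tau\in\bT_{S_n,p}$ if and only if every composition factor of the reduction of $\tau$ modulo $p$ has even multiplicity.
\item[(2)] We have $\tau\in\bT_{S_n,2}$ if and only if, for every $g\in S_n$, every eigenvalue of $\tau(g)$ whose order is not divisible by $4$ has even multiplicity.
\end{itemize}
\end{theorem}

\begin{remark}
The proofs do not use the classification of Brauer relations in \cite{BD}, apart from the Tornehave--Bouc theorem on $2$-groups. The invariant takes values in an $\F_2$-vector space, so only the groups $C\rtimes P$ above matter. For these, the relevant relations come from virtual $P$-sets that become Brauer relations on $K$. The main difficulty is that such a virtual $P$-set need not be a Brauer relation of $P$, and so has no regulator constants of its own.
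\end{remark}

\subsection{Outline}
\Cref{Sec:Preliminaries} collects the facts about Burnside rings and regulator constants that we need. In \Cref{Sec:reduction}, we reduce the problem to one family of relations in hyperelementary groups. We evaluate these relations at odd primes in \Cref{Sec:odd} and at the prime $2$ in \Cref{Sec:two}, which proves Theorems~\ref{IntroThm:odd} and~\ref{IntroThm:two}. \Cref{Sec:applications} contains the proofs of Theorems~\ref{IntroThm:dihedral} and~\ref{IntroThm:symmetric}. The examples needed for \Cref{IntroThm:dihedral} are worked out in Appendix~\ref{Sec:example}.

%%----------------------------------------------------------------
\section{Preliminaries}\label{Sec:Preliminaries}

The material in this section is known. Our references are \cite{Isa,Ser} for character theory and \cite[Section 2]{DD09a} for regulator constants.

\subsection{Burnside rings}
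Let $A(G)$ be the Burnside ring of $G$, let $R(G)$ be the ring of virtual $\overline\Q_p$-characters, and let $R_\Q(G)$ be the subring spanned by the representations defined over $\Q$. We write $\gamma^*$ for the dual of $\gamma\in R(G)$ and $\reg_G$ for the regular character. The permutation character of $X\in A(G)$ is denoted by $\pi_X$, and $J(G)$ is the ideal of Brauer relations. An element $X$ is determined by its marks $|X^S|$, and it lies in $J(G)$ exactly when its marks at cyclic subgroups vanish. We call a group \emph{hyperelementary} if it has the form $C\rtimes P$, with $C$ cyclic of odd order and $P$ a $2$-group.

If a group $P$ has a given central subgroup $Z=\langle z\rangle$ of order $2$, and $S\le P$ meets $Z$ trivially, we write
\[
f_P(S)=[P/S]-[P/SZ],\qquad f_P(u)=f_P(\langle u\rangle).
\]
A dihedral $2$-group will always have order at least $8$. It is generated by a rotation $r$ and a reflection $s$. We take $Z$ to be its centre and put $t=rs$, so that $s$ and $t$ represent the two classes of non-central involutions. In a semidihedral group, $s$ represents the unique class of non-central involutions. In both cases $s$ is conjugate to $sz$.

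\begin{theorem}\label{thm:classical}
Let $G$ be a finite group and $P$ a $2$-group.
\begin{itemize}
\item[(1)] \textup{(Solomon; \cite[Theorem 8.10]{Isa})} Some odd multiple of $1_G$ is an integral combination of characters $\Ind_H^G1$ with $H$ hyperelementary.
\item[(2)] \textup{(Ritter \cite{Rit}, Segal \cite{Seg})} The map $A(P)\to R_\Q(P)$ is surjective.
\item[(3)] \textup{(Tornehave, Bouc \cite{Bou}; see \cite[Theorem 5.3]{BD})} The group $J(P)$ is spanned by lifts of the relations $f(1)-f(s)-f(sz)$ of subquotients $\langle s,z\rangle\cong C_2\times C_2$ and of the relations $f(s)-f(t)$ of dihedral subquotients.
\end{itemize}
\end{theorem}

\subsection{Regulator constants}
Let $k$ be a finite unramified extension of $\Q_p$, with ring of integers $\cO$. Regulator constants over $k$ are defined as over $\Q_p$. We call an $\cO G$-lattice $L$ \emph{rationally self-dual} if $L\otimes k$ has a non-degenerate invariant pairing $b$. For $\Theta=\sum n_S[G/S]\in J(G)$, put
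\[
c_\Theta(L)=\sum_Sn_S\ord_p\det\bigl(\tfrac1{|S|}b\,\big|\,L^S\bigr)\in\Z,
\]
where the determinants are computed in $\cO$-bases. This integer is congruent to $\ord_p\cC_\Theta(L\otimes k)$ modulo $2$, and is unchanged when $k$ is enlarged.

\begin{lemma}\label{lem:formal}
The integer $c_\Theta(L)$ is independent of $b$, and is additive in $\Theta$ and in $L$. Moreover,
\[
c_{\Ind\Theta}(L)=c_\Theta(\Res L),\qquad c_{\Inf_{G/N}^G\Theta}(L)=c_\Theta(L^N),\qquad c_{\Res\Theta}(L)=c_\Theta(\Ind L).
\]
\end{lemma}
\begin{proof}
Two pairings differ by a $G$-automorphism $\alpha$ of $V=L\otimes k$. Since $V^S=\Hom_G(k[G/S],V)$ naturally in $V$, and $\Theta$ is a relation, we have $\prod_S\det(\alpha|V^S)^{n_S}=1$. This proves independence. Additivity and the first two formulas follow from the definition.

For the last formula, note that $(L^S,\frac1{|S|}b)$ is the lattice $\Map_G(Y,L)$ for $Y=G/S$, with the pairing $\frac1{|G|}\sum_{y\in Y}b(\varphi(y),\varphi'(y))$. If $L$ is a lattice for a subgroup $H$, give $\Ind L=\Map_H(G,L)$ the pairing defined by the same rule. Then the adjunction $\Map_G(Y,\Ind L)\cong\Map_H(Y,L)$ is an isometry for every finite $G$-set $Y$.
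\end{proof}

Let $M(G)$ be the group of homomorphisms from the Grothendieck group of self-dual $\Q_pG$-representations to $\F_2$. It has induction, restriction and inflation maps, dual respectively to restriction, induction and taking invariants. For $\gamma\in R(G)$ and $\Theta\in J(G)$, define elements of $M(G)$ by
\[
[\gamma](V)=\langle\gamma,V\rangle\bmod2,\qquad\theta(\Theta)(V)=\ord_p\cC_\Theta(V)\bmod2.
\]
Thus equivalence of characters means equality in $M(G)$, and $[2\gamma]=[\gamma+\gamma^*]=0$. Put
\[
T_p(G)=\theta(J(G)).
\]
A self-dual representation $\tau$ lies in $\bT_{G,p}$ if and only if $[\tau]\in T_p(G)$. Both $[-]$ and $\theta$ commute with induction, restriction and inflation. Hence the groups $T_p(G)$ are stable under these operations, and so under multiplication by virtual permutation characters.

We abbreviate $\delta_\rho=\rho+1+\det\rho$, and let $D_p(G)\subset M(G)$ be the span of the classes of the dihedral twists. By the Mackey formula, the groups $D_2(G)$ have the same stability properties as $T_2(G)$.

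Now let $p=2$, and let $K$ be a $2$-group. The Galois group of $k(\mu_{2^\infty})/k$ is all of $\Z_2^\times$, so every $kK$-representation has a rational character and is self-dual. We say that $\gamma\in R(K)$ \emph{represents} $\Psi\in J(K)$ if $\ord_2\cC_\Psi(U)\equiv\langle\gamma,U\rangle\pmod2$ for every unramified $k$ and every $kK$-representation $U$. Over $\Q_2$, the following computations appear in \cite{DD09a}.

\begin{lemma}\label{lem:basic}
Let $K$ be a $2$-group.
\begin{itemize}
\item[(1)] If $K=C_2\times C_2$, then $\reg_K$ represents $f(1)-f(s)-f(sz)$.
\item[(2)] If $K$ is dihedral or semidihedral, then $\reg_K$ represents $f(1)-2f(s)$.
\item[(3)] If $K$ is dihedral and $\rho$ is a faithful irreducible character, then $\delta_\rho$ represents $f(1)-f(s)-f(t)$.
\end{itemize}
\end{lemma}
\begin{proof}
In (1), the regulator constant is $1/2$ for the trivial character and $2$ for the other three. Inducing from $\langle s,z\rangle$ gives (2).

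For (3), consider $\Psi=f(s)-f(t)$. Let $\epsilon_s$ and $\epsilon_t$ be the two linear characters other than $1$ and $\det\rho$. If $z$ acts trivially on $U$, then
\[
\ord_2\cC_\Psi(U)\equiv\dim U^s-\dim U^t\equiv\langle\epsilon_s+\epsilon_t,U\rangle.
\]
The only other irreducible $kK$-representation is $U=k(\zeta)$, where $r$ acts as a root of unity $\zeta$ of the same order and $s$ acts as the conjugation $\zeta\mapsto\zeta^{-1}$. It contains $\rho$ once. We have $U^s=k(\zeta+\zeta^{-1})$ and $U^t=(1+\zeta)U^s$. For the pairing $\operatorname{Tr}(x\bar y)$, the determinants of these two spaces differ by the factor $N_{k(\zeta)/k}(1+\zeta)=2$. Hence $\rho+\epsilon_s+\epsilon_t$ represents $\Psi$. Now add (2), using that $\reg_K$ is congruent modulo $2R(K)$ to the sum of the linear characters.
\end{proof}

\begin{corollary}\label{cor:2-groups}
We have $D_2(G)\subset T_2(G)$, with equality if $G$ is a $2$-group.
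\end{corollary}
\begin{proof}
If a two-dimensional orthogonal representation $\rho$ has cyclic image, then $\delta_\rho$ has the form $\gamma+\gamma^*$, so $[\delta_\rho]=0$. The other possible $2$-group images are $C_2\times C_2$ and the dihedral groups. Now apply Lemma~\ref{lem:basic} and \Cref{thm:classical}(3).
\end{proof}

%%----------------------------------------------------------------
\section{Reduction to hyperelementary groups}\label{Sec:reduction}

In this section, $p$ is any prime. We show in Proposition~\ref{prop:reduction} that $T_p(G)$ is generated by one family of relations. Relations of this shape also appear in \cite[Theorem B]{BD}.

\begin{lemma}\label{lem:solomon}
Every $m\in M(G)$ is a sum of elements $\Ind_H^G\Res_H^Gm$ with $H$ hyperelementary. In particular, $m\in T_p(G)$ if and only if $\Res_H^Gm\in T_p(H)$ for all hyperelementary $H\le G$.
\end{lemma}
\begin{proof}
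We have $(\Ind\Res m)(V)=m(V\otimes\Ind_H^G1)$. Apply \Cref{thm:classical}(1).
\end{proof}

Let $H=C\rtimes P$ be hyperelementary, and put $K=C_P(C)$. We regard $P$-sets and characters of $P$ as objects for $H$ by inflation. For a prime $q$ dividing $|C|$, let $C^q$ be the subgroup of index $q$ in $C$, and put
\[
v_q=[H/C^qP],\qquad u_q=\Inf_P^H\Res_P^Hv_q,\qquad e=\prod_q(u_q-v_q).
\]
The element $e$ plays the role of an idempotent of Dress \cite{Dre}.

\begin{lemma}\label{lem:idempotent}
The element $e\in A(H)$ has the following properties.
\begin{itemize}
\item[(1)] Its mark at $S$ is zero unless $S\ge C$. Hence $e\cdot Y=e\cdot Y^C$ for all $Y\in A(H)$, and $\pi_e$ vanishes outside $C\times K$.
\item[(2)] The ideal generated by $e$ and the $v_q$ contains an odd integer.
\end{itemize}
\end{lemma}
\begin{proof}
After conjugation, $S=(S\cap C)S_2$ with $S_2\le P$. If $S\not\ge C$, then $S\cap C\le C^q$ for some $q$. In that case $u_q$ and $v_q$ both have mark $|(H/C^qP)^{S_2}|$ at $S$. This proves (1).

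The element $u=\prod_qu_q$ is inflated from a $P$-set of odd cardinality, so all its marks are odd. Since $\prod_S(|u^S|-u)=0$, the odd integer $\prod_S|u^S|$ is a multiple of $u$. As $u\equiv e$ modulo the $v_q$, this proves (2).
\end{proof}

Suppose now that $|C|$ is squarefree. The group $P/K$ acts freely on the faithful linear characters of $C$. Fix a set $\Lambda$ of orbit representatives, and for $\gamma\in R(K)$ put
\[
I(\gamma)=\sum_{\lambda\in\Lambda}\Ind_{C\times K}^H(\lambda\otimes\gamma).
\]
Let $\phi_C$ be the permutation character of
\[
\Phi_C=\prod_q(v_q-1)=\sum_{U\le C}\mu(|U|)[H/UP],
\]
where $\mu$ is the M\"obius function. The product formula shows that $\phi_C$ is afforded by a representation on which $K$ acts trivially, and whose restriction to $C$ is the sum of the faithful linear characters. Therefore $\phi_C=I(1)$, and
\begin{equation}\label{eq:phi}
\phi_C\cdot\sigma=I(\sigma|_K)\qquad\text{for all }\sigma\in R(P).
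\end{equation}
Let $A(P,K)=\{X\in A(P):\Res^P_KX\in J(K)\}$. For $X=\sum n_S[P/S]\in A(P,K)$, it follows from \eqref{eq:phi} that
\[
\Theta_X=\Phi_C\cdot X=\sum_Sn_S\sum_{U\le C}\mu(|U|)[H/US]
\]
is a Brauer relation of $H$.

\begin{proposition}\label{prop:reduction}
The group $T_p(G)$ is spanned by the lifts of the classes $\theta(\Theta_X)$, where $C\rtimes P$ runs over the hyperelementary subquotients of $G$ with $|C|$ squarefree, and $X\in A(P,C_P(C))$.
\end{proposition}
\begin{proof}
We use induction on $|G|$. By Lemma~\ref{lem:solomon}, we may assume that $G=C\rtimes P$ is hyperelementary. Let $\overline C$ be the largest quotient of $C$ of squarefree order. The kernel of $\Aut C\to\Aut\overline C$ has odd order, so $K=C_P(C)$ equals $C_P(\overline C)$.

Let $\Theta\in J(G)$, and put $X=\Theta^C\in A(P)$. For $h\in K$, the value $\pi_X(h)$ is the mark of $\Theta$ at the cyclic group $C\times\langle h\rangle$. Hence $X\in A(P,K)$. Form the relation $\Theta_X$ of $\overline C\rtimes P$, and let
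\[
\Theta'=\Theta-\mu(|\overline C|)\Inf\Theta_X.
\]
Then $(\Theta')^C=0$, so $e\Theta'=0$. By Lemma~\ref{lem:idempotent}(2), an odd multiple of $\Theta'$ lies in $\sum_qv_qJ(G)$. Thus $\theta(\Theta')$ is a sum of classes induced from the groups $T_p(C^qP)$, to which the induction hypothesis applies.
\end{proof}

%%----------------------------------------------------------------
\section{The computation at odd primes}\label{Sec:odd}

In this section, $p$ is odd. If $p\nmid|Q|$, the \emph{character} of a finite $\Z_pQ$-module means the sum of the Brauer characters of its composition factors. It is an element of $R(Q)$. We begin with a standard observation about discriminant modules.

\begin{lemma}\label{lem:discriminant}
Suppose that $p\nmid|Q|$. Let $L$ be a $\Z_pQ$-lattice with an invariant $\Z_p$-valued pairing $b$ of non-zero determinant, and let $\nu$ be the character of the cokernel of $b\colon L\to L^*=\Hom(L,\Z_p)$. Then for every $S\le Q$,
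\[
\ord_p\det\bigl(\tfrac1{|S|}b\,\big|\,L^S\bigr)=\langle\Ind_S^Q1,\nu\rangle.
\]
In particular, $T_p(Q)=0$.
\end{lemma}
\begin{proof}
Since $|S|$ is a unit, taking $S$-invariants is exact and commutes with duality. So both sides equal the length of $(L^*/L)^S=(L^S)^*/L^S$. For $\Theta\in J(Q)$ we get $c_\Theta(L)=\langle\pi_\Theta,\nu\rangle=0$.
\end{proof}

Let $H=C_p\rtimes Q$ with $p\nmid|Q|$. Write $\omega\colon Q\to\F_p^\times\subset\Z_p^\times$ for the character giving the action, so that $Q_0=\ker\omega$. Multiplication by $\omega$ permutes the irreducible characters of $Q$. Since $Q/Q_0$ is cyclic, Clifford theory gives the following description of the orbits. The members of an orbit $O$ have the same restriction to $Q_0$, and members of different orbits have disjoint restrictions. If $\xi_O$ is an irreducible constituent of the common restriction, then $\Ind_{Q_0}^Q\xi_O=\sum_{\psi\in O}\psi$.

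Put $\widehat O=\Ind_{C_p\times Q_0}^H(\lambda\otimes\xi_O)$, where $\lambda\neq1$. This is the character $\widehat\chi$ of the introduction, for $\chi\in O$. The inertia group of $\Q_p$ fixes $\xi_O$ and permutes the choices of $\lambda$ transitively. Hence, for a $\Q_pH$-representation $V$ with $V^{C_p}=0$,
\begin{equation}\label{eq:hat}
\langle\widehat O,V\rangle=\frac1{p-1}\langle\xi_O,V|_{Q_0}\rangle.
\end{equation}
In particular, $[\widehat O]$ is independent of the choices, and is unchanged when $O$ is replaced by the dual orbit $O^*$.

\begin{lemma}\label{lem:lattice}
Let $L$ be a $\Z_pH$-lattice with $L^{C_p}=0$, and let $b$ be an $H$-invariant $\Z_p$-valued pairing of non-zero determinant. Let $\nu$ and $\beta$ be the characters of the $Q$-modules $L^*/L$ and $L_{C_p}$, respectively. Then
\[
(1-\omega)\nu=\omega\beta^*-\beta,\qquad(p-1)\beta|_{Q_0}=(L\otimes\Q_p)|_{Q_0}.
\]
\end{lemma}
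\begin{proof}
The ring $\Z_p[C_p]$ acts on $L$ and $L^*$ through $\Z_p[\zeta_p]$, and $Q$ acts semilinearly. The element $\varpi=\frac1{|Q|}\sum_{g\in Q}\omega(g)^{-1}g(\zeta_p-1)$ is a uniformizer of $\Z_p[\zeta_p]$ with $g(\varpi)=\omega(g)\varpi$. We have $L_{C_p}=L/\varpi L$, and $\varpi^iL/\varpi^{i+1}L$ has character $\omega^i\beta$. Since $pL=\varpi^{p-1}L$, the second formula follows.

The module $L^*/\varpi L^*$ is dual to $(L/pL)^{C_p}=\varpi^{p-2}L/\varpi^{p-1}L$, so its character is $(\omega^{-1}\beta)^*=\omega\beta^*$. Computing the character of $L^*/\varpi L$ by means of the intermediate lattices $L$ and $\varpi L^*$ gives $\nu+\beta=\omega\beta^*+\omega\nu$.
\end{proof}

\begin{proposition}\label{prop:odd formula}
Let $X\in A(Q)$, and suppose that $x=\pi_X$ vanishes on $Q_0$. Then $\Theta=\Ind_Q^HX-\Inf_Q^HX$ is a Brauer relation, and $\theta(\Theta)=[\tau_x]$, with $\tau_x$ as in \eqref{eq:tau x}.
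\end{proposition}
\begin{proof}
The character of $\Theta$ is $x\cdot(\Ind_Q^H1-1)$. The second factor vanishes outside $C_p\times Q_0$, and the first vanishes on this subgroup. So $\Theta\in J(H)$.

The multiplicities of $x$ add up to zero along each orbit, so $x=(1-\omega^{-1})y$ for some $y\in R(Q)$. Put $w=y+\omega y^*$. Then $(1-\omega^{-1})w=x-x^*=0$. Therefore $w=\sum_Ow_O\Ind_{Q_0}^Q\xi_O$, where
\begin{equation}\label{eq:wO}
w_O=\langle y,\psi\rangle+\langle y,\omega\psi^*\rangle\qquad\text{for every }\psi\in O.
\end{equation}
We claim that
\begin{equation}\label{eq:odd claim}
\theta(\Theta)=[x]+\sum_Ow_O[\widehat O].
\end{equation}
A self-dual $\Q_pH$-representation is the sum of its $C_p$-invariants and a complement, and both summands are self-dual. If $C_p$ acts trivially on $V$, then $\cC_\Theta(V)=p^{\langle x,V\rangle}$ by definition, in agreement with \eqref{eq:odd claim}. If $V^{C_p}=0$, choose a lattice $L\subset V$ and a pairing as in Lemma~\ref{lem:lattice}. Only $\Ind_Q^HX$ contributes to $c_\Theta(L)$. By Lemmas~\ref{lem:discriminant} and~\ref{lem:lattice},
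\[
c_\Theta(L)=\langle x,\nu\rangle=\langle y,\omega\beta^*-\beta\rangle=\langle\omega y^*-y,\beta\rangle\equiv\langle w,\beta\rangle\pmod2.
\]
By Frobenius reciprocity, Lemma~\ref{lem:lattice} and \eqref{eq:hat}, we have $\langle w,\beta\rangle=\sum_Ow_O\langle\widehat O,V\rangle$. This proves the claim.

It remains to simplify \eqref{eq:odd claim}. By \eqref{eq:wO} we have $w_O=w_{O^*}$, so the orbits with $O\ne O^*$ cancel in pairs. If $\chi\in O$ is self-dual, then \eqref{eq:wO} gives $w_O\equiv\langle x,\chi\rangle\pmod2$. The constituents of $x$ that are not self-dual also cancel in pairs. Hence
\[
\theta(\Theta)=\sum_{O=O^*}w_O\Bigl[\widehat O+\sum_{\chi\in O,\ \chi=\chi^*}\chi\Bigr].
\]
Suppose that $O=O^*$ and that $w_O$ is odd. Choose $\psi\in O$, and write $\psi^*=\omega^j\psi$ and $\ell=|O|$. By \eqref{eq:wO}, no member $\psi'$ of $O$ satisfies $\psi'=\omega\psi'^*$. In other words, $2i\equiv j+1\pmod\ell$ has no solution. So $\ell$ and $j$ are even, and $2i\equiv j\pmod\ell$ has exactly two solutions. Thus the self-dual members of $O$ form a twin pair, and they have odd multiplicity in $x$. Conversely, every twin pair of odd multiplicity lies in such an orbit. The sum is therefore $[\tau_x]$.
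\end{proof}

For $H=D_{2p}$ and $x=1-\omega$, we get $\tau_x=\delta_\rho$. Hence $D_p(G)\subset T_p(G)$ for odd $p$ as well.

\begin{theorem}\label{thm:odd}
Let $p$ be odd. Then $T_p(G)$ is spanned by the lifts of the classes $[\tau_x]$ from the subquotients $C_p\rtimes Q$ of $G$ with $p\nmid|Q|$.

Moreover, it suffices to take $Q=C_m\rtimes P$ hyperelementary, with $m$ squarefree and $C_m\le Q_0$, and
\[
x=\phi_{C_m}\cdot(W-2^jW'),
\]
where $W,W'$ are irreducible $\Q P$-representations such that $W$ and $2^jW'$ have the same restriction to $K=C_P(C_p\times C_m)$.
\end{theorem}
\begin{proof}
All the lifts lie in $T_p(G)$ by Proposition~\ref{prop:odd formula}. For the converse, consider a class $\theta(\Theta_X)$ for $H=C\rtimes P$ as in Proposition~\ref{prop:reduction}. If $p\nmid|C|$, it is zero by Lemma~\ref{lem:discriminant}. Otherwise, write $C=C_p\times C_m$ and $Q=C_m\rtimes P$. Then
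\[
\Theta_X=\Ind_Q^HX'-\Inf_Q^HX',\qquad\text{where }X'=\Phi_{C_m}\cdot X.
\]
The character $\phi_{C_m}$ vanishes outside $C_m\times C_P(C_m)$, and $\pi_X$ vanishes on $C_m\times K$. So $x=\phi_{C_m}\pi_X$ vanishes on $Q_0$, and $\theta(\Theta_X)=[\tau_x]$.

In particular, $\theta(\Theta_X)$ depends only on $\pi_X$, and does so additively. By \Cref{thm:classical}(2), the possible characters $\pi_X$ form the kernel of $R_\Q(P)\to R_\Q(K)$. By Clifford's theorem, the restrictions to $K$ of two irreducible $\Q P$-representations are either proportional or disjoint. Since their degrees are powers of $2$, the kernel is spanned by the stated differences $W-2^jW'$.
\end{proof}

%%----------------------------------------------------------------
\section{The computation at the prime \texorpdfstring{$2$}{2}}\label{Sec:two}

Throughout this section, $p=2$, the group $H=C\rtimes P$ is hyperelementary with $|C|$ squarefree, and $K=C_P(C)$. We first show that $\theta(\Theta_X)$ is determined by the Brauer relation $\Res_K^PX$. We then analyse which relations of $K$ are restrictions of virtual $P$-sets.

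\subsection{Restriction to the centralizer}
The next proof divides by $[P:K]$, which is a power of $2$. This is the reason for working with the integers $c_\Theta(L)$.

\begin{lemma}\label{lem:descent}
Let $X\in A(P,K)$. If $\gamma\in R(K)$ represents $\Psi=\Res_K^PX$, then $\theta(\Theta_X)=[I(\gamma)]$.
\end{lemma}
\begin{proof}
Let $V$ be a self-dual $\Q_2H$-representation. Decompose it according to the kernels of the characters of $C$ that occur in it. The summands are self-dual, so we may assume that all these characters have the same kernel.

Suppose that this kernel contains a subgroup $C_q$ of prime order. For $U\le C$ of order prime to $q$, the groups $US$ and $C_qUS$ have the same invariants in $V$, their orders differ by a $2$-adic unit, and they occur in $\Theta_X$ with opposite signs. Hence $\theta(\Theta_X)(V)=0=[I(\gamma)](V)$.

Now suppose that the kernel is trivial. Let $k=\Q_2(\mu_{|C|})$, and let $V_\lambda\subset V\otimes k$ be the $\lambda$-eigenspace of $C$. Choose an $\cO[C\times K]$-lattice $L_0$ in $\bigoplus_{\lambda\in\Lambda}V_\lambda$. Then $L=\Ind_{C\times K}^HL_0$ is a lattice in $V\otimes k$. With $a=[P:K]$, we have
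\[
\Res_{C\times K}^HL=\bigoplus_{g\in P/K}{}^gL_0,\qquad\Ind_{C\times K}^H\Res_{C\times K}^HL\cong L^{\oplus a}.
\]
The restriction of $\Theta_X$ to $C\times K$ is $\sum_U\mu(|U|)\Ind_{U\times K}^{C\times K}\Inf_K^{U\times K}\Psi$, and $L^U=0$ for $U\ne1$. So Lemma~\ref{lem:formal} gives
\[
a\cdot c_{\Theta_X}(L)=c_{\Res\Theta_X}(\Res L)=c_\Psi(L|_K)=\sum_{g\in P/K}c_\Psi({}^gL_0|_K)=a\cdot c_\Psi(L_0|_K).
\]
The third equality uses that every $kK$-representation is self-dual. The fourth uses that $\Psi$ is invariant under conjugation by $P$. Dividing by $a$ and reducing modulo $2$, we obtain
\[
\theta(\Theta_X)(V)\equiv\sum_{\lambda\in\Lambda}\langle\gamma,V_\lambda\rangle=\langle I(\gamma),V\rangle.\qedhere
\]
\end{proof}

The following is an easy case of the induction theorem for orthogonal representations in \cite{Del}.

\begin{lemma}\label{lem:permutation}
If $\sigma$ is a virtual permutation character of $P$ of even degree, then $[\sigma+1+\det\sigma]\in D_2(P)$.
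\end{lemma}
\begin{proof}
Work modulo the subgroup of $R(P)$ generated by all $\Ind_L^P(\rho-1-\det\rho)$, with $\rho$ two-dimensional and orthogonal. Its elements have degree zero and trivial determinant, and their classes lie in $D_2(P)$.

Let $\epsilon$ be a linear character of $S<P$ with $\epsilon^2=1$. Choose $S'$ containing $S$ with index $2$, and put $\rho=\Ind_S^{S'}\epsilon$. Then $\Ind_S^P\epsilon\equiv\Ind_{S'}^P(1+\det\rho)$. By induction on the index, $\sigma$ is congruent to an integral combination of linear characters of $P$ of order at most $2$. For two such characters, $\epsilon_1+\epsilon_2\equiv1+\epsilon_1\epsilon_2$. Comparing degrees and determinants, we get $\sigma\equiv(\sigma(1)-1)\cdot1+\det\sigma$.
\end{proof}

\begin{corollary}\label{cor:regular}
If $K$ is not cyclic and has a complement in $P$, then $[I(\reg_K)]\in D_2(H)$.
\end{corollary}
\begin{proof}
Let $S$ be a complement, and put $\sigma=\Ind_S^P1$. Then $\sigma|_K=\reg_K$. This character has trivial determinant, because every element of $K$ has an even number of cycles on $K$, all of the same length. By \eqref{eq:phi}, we have $[I(\reg_K)]=[\phi_C\cdot(\sigma+1+\det\sigma)]$. This lies in $D_2(H)$ by Lemma~\ref{lem:permutation}, since $\phi_C$ is a virtual permutation character.
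\end{proof}

\subsection{Centralizers without normal four-groups}
As in \cite{Bou,BD}, our induction ends with the groups described by the following relative form of a theorem of Roquette \cite{Roq}.

\begin{lemma}\label{lem:roquette}
Suppose that $K$ contains no subgroup $C_2\times C_2$ that is normal in $P$. Then either $K$ is cyclic, or $K$ is generalized quaternion, dihedral or semidihedral and has a cyclic subgroup $R$ of index $2$ that is normal in $P$.
\end{lemma}
\begin{proof}
Let $R$ be maximal among the abelian subgroups of $K$ that are normal in $P$. By hypothesis $R$ is cyclic. We have $C_K(R)=R$, since otherwise $C_K(R)/R$ would contain a central subgroup of $P/R$ of order $2$, whose preimage would contradict maximality. So $K/R$ embeds in $\Aut R$. This settles the case $|R|\le4$.

Let $|R|=2^j\ge8$. Suppose that $K/R$ contains the automorphism $r\mapsto r^{1+2^{j-1}}$. The subgroup it generates has a preimage in $K$ that is normal in $P$, because $\Aut R$ is abelian. This preimage is the modular group of order $2^{j+1}$, whose elements of order at most $2$ form a characteristic subgroup $C_2\times C_2$. This is a contradiction. Hence $K/R$ has order at most $2$, and a non-trivial element of it acts with exponent $-1$ or $-1+2^{j-1}$.
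\end{proof}

Suppose that $K\neq1$ is as in Lemma~\ref{lem:roquette}, and let $Z$ be its unique central subgroup of order $2$. Then $Z$ is central in $P$. A subgroup of $K$ meeting $Z$ trivially has the form $\langle u\rangle$, where $u=1$ or $u$ is a non-central involution. The elements $f_K(u)$, for such $u$ taken up to $K$-conjugacy, are linearly independent. For $S\le P$ with $S\cap Z=1$, the Mackey formula gives
\begin{equation}\label{eq:mackey}
\Res_K^Pf_P(S)=\sum_{g\in P/SK}f_K({}^g(S\cap K)).
\end{equation}

\begin{lemma}\label{lem:complements}
Suppose that $K$ is dihedral or semidihedral, and let $u$ be $1$ or a non-central involution of $K$.
\begin{itemize}
\item[(1)] If $f_K(u)$ has odd coefficient in $\Res_K^Pf_P(S)$ for some $S$, then $C_K(u)$ has a complement in $C_P(u)$.
\item[(2)] If $C_K(u)$ has a complement in $C_P(u)$, then there is a subgroup $S_u$ such that $\Res_K^Pf_P(S_u)$ is the sum of the distinct $P$-conjugates of $f_K(u)$.
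\end{itemize}
\end{lemma}
\begin{proof}
If $S\cap K=\langle u\rangle$, then $S\le C_P(u)$, and each $P$-conjugate of $f_K(u)$ occurs in \eqref{eq:mackey} exactly $[C_P(u)K:SK]$ times. For (2), we can therefore take $S_u$ to be the product of $\langle u\rangle$ and a complement.

For (1), we may conjugate $S$ so that $S\cap K=\langle u\rangle$. The above index is then odd, so $SK=C_P(u)K$. If $u=1$, then $S$ is the required complement. Otherwise, let $P^+$ be the centralizer in $P$ of the subgroup of order $4$ in the characteristic cyclic subgroup of index $2$ of $K$. Then $[P:P^+]=2$ and $u\notin P^+$. So $S=\langle u\rangle\times(S\cap P^+)$, and $S\cap P^+$ is the required complement.
\end{proof}

\begin{proposition}\label{prop:split}
If $H$ is of split dihedral type, then $[\tau_H]\in T_2(H)$.
\end{proposition}
\begin{proof}
Use the subgroups of Lemma~\ref{lem:complements}(2). If $s$ and $t$ are conjugate in $P$, let $X=f_P(S_1)-f_P(S_s)$. If they are not, let $X=f_P(S_1)-f_P(S_s)-f_P(S_t)$. In both cases $\Res_K^PX=f_K(1)-f_K(s)-f_K(t)$. By Lemmas~\ref{lem:basic} and~\ref{lem:descent}, we get $\theta(\Theta_X)=[I(\delta_\rho)]=[\tau_H]$.
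\end{proof}

\begin{proposition}\label{prop:faithful}
Let $K\ne1$ be as in Lemma~\ref{lem:roquette}, and let $X\in A(P,K)$ be an integral combination of the elements $f_P(S)$. Then either $\theta(\Theta_X)\in D_2(H)$, or $H$ is of split dihedral type and $\theta(\Theta_X)\in[\tau_H]+D_2(H)$.
\end{proposition}
\begin{proof}
By \eqref{eq:mackey}, we can write $\Psi=\Res_K^PX$ as
\[
\Psi=n_1f_K(1)+n_sf_K(s)+n_tf_K(t).
\]
Here we put $n_s=n_t=0$ if $K$ is cyclic or quaternion, and $n_t=0$ if $K$ is semidihedral. Since $\Psi$ has virtual cardinality zero,
\begin{equation}\label{eq:degree}
2n_1+n_s+n_t=0.
\end{equation}
If $K$ is cyclic or quaternion, then $\Psi=0$, and $\theta(\Theta_X)=0$ by Lemma~\ref{lem:descent}. Otherwise
\[
\Psi=(n_1+n_t)\bigl(f_K(1)-2f_K(s)\bigr)-n_t\bigl(f_K(1)-f_K(s)-f_K(t)\bigr),
\]
and Lemmas~\ref{lem:basic} and~\ref{lem:descent} give
\begin{equation}\label{eq:two terms}
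\theta(\Theta_X)=(n_1+n_t)[I(\reg_K)]+n_t[I(\delta_\rho)].
\end{equation}
We may assume that $n_1$ or $n_t$ is odd.

We claim that $K$ has a complement in $P$. If $n_1$ is odd, this is Lemma~\ref{lem:complements}(1). If $n_1$ is even and $n_t$ is odd, then \eqref{eq:degree} shows that $n_s\ne n_t$. As $\Psi$ is invariant under $P$, the involutions $s$ and $t$ are not conjugate in $P$, and so $P=C_P(t)K$. A complement to $C_K(t)$ in $C_P(t)$ exists by Lemma~\ref{lem:complements}(1), and it is then a complement to $K$ in $P$. This proves the claim. By Corollary~\ref{cor:regular}, the first term of \eqref{eq:two terms} lies in $D_2(H)$.

If $n_t$ is even, we are done. If $n_t$ is odd, then $K$ is dihedral, and $n_s$ is odd by \eqref{eq:degree}. By the claim and Lemma~\ref{lem:complements}(1), the group $C_K(u)$ has a complement in $C_P(u)$ for $u=1,z,s,t$. Hence $H$ is of split dihedral type, and the second term of \eqref{eq:two terms} is $[\tau_H]$.
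\end{proof}

\subsection{The general case}
We now remove the restriction on $K$ by Clifford theory.

\begin{theorem}\label{thm:two}
The group $T_2(G)$ is spanned by the lifts of the classes $[\reg_{C_2\times C_2}]$ from subquotients $C_2\times C_2$, together with the lifts of the classes $[\tau_H]$ from subquotients $H$ of split dihedral type.
\end{theorem}
\begin{proof}
Let $T'(G)$ be the span of these classes. It contains $D_2(G)$, since dihedral $2$-groups are of split dihedral type, and it is compatible with lifting. By Corollary~\ref{cor:2-groups} and Proposition~\ref{prop:split}, we have $T'(G)\subset T_2(G)$. By Proposition~\ref{prop:reduction}, it remains to show that $\theta(\Theta_X)\in T'(H)$ for $H=C\rtimes P$ and $X\in A(P,K)$. We use induction on $|P|$, and begin with two observations.

\begin{itemize}
\item[(a)] If $X\in J(P)$, then $\Theta_X=\sum_U\mu(|U|)\Ind_{UP}^H\Inf_P^{UP}X$ is a combination of lifts of $X$. So $\theta(\Theta_X)\in D_2(H)$ by Corollary~\ref{cor:2-groups}. For general $X$, the assertion therefore depends only on $x=\pi_X$.
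\item[(b)] Let $P_1\le P$, let $1\ne N\le P_1\cap K$ be normal in $P_1$, and let $X$ be lifted from an element $X_1\in A(P_1/N,(P_1\cap K)/N)$. Then $\Theta_X$ is lifted from the relation $\Theta_{X_1}$ of $C\rtimes(P_1/N)$. So the assertion holds for $X$ by induction.
\end{itemize}

Suppose first that $K$ contains a subgroup $B\cong C_2\times C_2$ that is normal in $P$. For a linear character $\epsilon$ of $B$, let $P_\epsilon$ be its stabilizer in $P$, and let $x_\epsilon$ be the $\epsilon$-isotypic part of $x$. Then
\[
x=\sum_\epsilon\Ind_{P_\epsilon}^Px_\epsilon,
\]
where $\epsilon$ runs over representatives for the $P$-orbits. Since $\epsilon$ is rational, $x_\epsilon$ is a virtual rational representation of $P_\epsilon/\ker\epsilon$, and $\ker\epsilon\ne1$. Its restriction to $P_\epsilon\cap K$ is the $\epsilon$-isotypic part of $x|_{P_\epsilon\cap K}$, which is zero. By \Cref{thm:classical}(2), each $x_\epsilon$ is the character of an element $X_1$ as in (b). The assertion follows from (a) and (b).

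Now suppose that there is no such $B$. If $K=1$, then $\Res_K^PX=0$, and $\theta(\Theta_X)=0$ by Lemma~\ref{lem:descent}. Otherwise, Lemma~\ref{lem:roquette} applies. Write $X=\sum n_S[P/S]$, and put $X'=\sum n_S[P/SZ]$. The character of $X'$ is the $Z$-invariant part of $x$, which vanishes on $K$. So (b) applies to $X'$. The difference $X-X'$ is a combination of the elements $f_P(S)$, and Proposition~\ref{prop:faithful} applies to it.
\end{proof}

%%----------------------------------------------------------------
\section{Dihedral twists and symmetric groups}\label{Sec:applications}

\subsection{Generation by dihedral twists}
Recall that $D_p(G)\subset T_p(G)$ for every prime $p$.

\begin{theorem}\label{thm:dihedral}
If $p\equiv3\pmod4$, then $T_p(G)=D_p(G)$ for every finite group $G$. If $p\equiv1\pmod4$, there is a group $G$ of order $64p$ with $T_p(G)\ne D_p(G)$. There is a group $G$ of order $320$ with $T_2(G)\ne D_2(G)$.
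\end{theorem}
\begin{proof}
The examples are given in Proposition~\ref{prop:example}. Let $p\equiv3\pmod4$. By \Cref{thm:odd}, it suffices to treat $[\tau_x]$ when $Q=C_m\rtimes P$ with $C_m\le Q_0$, and $x\in\Gamma=\phi_{C_m}R_\Q(P)$. The order of $\omega$ is a power of $2$ dividing $p-1$. If $\omega=1$ then $x=0$, so we assume that $\omega$ has order $2$. The vanishing of $x$ on $Q_0$ then says that $\omega x=-x$.

By \eqref{eq:phi}, the lattice $\Gamma$ is isomorphic to the image of $R_\Q(P)$ under restriction to the normal subgroup $C_P(C_m)$. By Clifford's theorem, this image has a basis consisting of characters with pairwise disjoint sets of constituents. Such a basis is unique, so multiplication by $\omega$ permutes it. It follows that $x=(1-\omega)y$ for some $y\in\Gamma$. By \Cref{thm:classical}(2), $y$ is a virtual permutation character of $Q$.

By Proposition~\ref{prop:odd formula}, the class $[\tau_x]$ is additive in $x$. So we may assume that $x=(1-\omega)\Ind_S^Q1$. This is zero if $S\le Q_0$. Otherwise it is the character of $2[Q/S]-[Q/(S\cap Q_0)]$. The corresponding relation in Proposition~\ref{prop:odd formula} is lifted from the relation of $C_pS/(S\cap Q_0)\cong D_{2p}$ attached to $1-\omega$. Hence $[\tau_x]$ is the class of a dihedral twist.
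\end{proof}

\subsection{Symmetric groups}
We first give a sufficient condition that is valid in every finite group.

\begin{proposition}\label{prop:sufficient}
Let $\tau$ be a virtual permutation character of a finite group $G$. Then $[\tau]\in T_p(G)$ in each of the following cases.
\begin{itemize}
\item[(1)] The prime $p$ is odd, and $\tau$ vanishes on all elements of order prime to $p$.
\item[(2)] We have $p=2$, and $\langle\tau|_{\langle g\rangle},\eta\rangle$ is even for all $g\in G$ and all linear characters $\eta$ of $\langle g\rangle$ whose order is not divisible by $4$.
\end{itemize}
\end{proposition}
\begin{proof}
The hypotheses pass to subgroups, and we use induction on $|G|$. By Lemma~\ref{lem:solomon}, we may assume that $G=C\rtimes P$ is hyperelementary. The classes $[\pi_{v_q}\tau]$ lie in $T_p(G)$ by the induction hypothesis. By Lemma~\ref{lem:idempotent}(2), it therefore suffices to show that $[\pi_e\tau]\in T_p(G)$.

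(1) If $p\nmid|C|$, then $\tau=0$. Otherwise, $G$ acts on $G/C^pP$ through the affine group $C_p\rtimes\F_p^\times$, and the character of $u_p-v_p$ is the pullback of $\reg_{\F_p^\times}-\widehat1$. Let $\epsilon$ be the quadratic character of $\F_p^\times$. Then
\[
[\reg_{\F_p^\times}-\widehat1\,]=[1+\epsilon+\widehat1\,]=[\tau_{1-\epsilon}].
\]
So the class of $u_p-v_p$ lies in $T_p(G)$, and $[\pi_e\tau]$ is its product with a virtual permutation character.

(2) Write $\tau=\pi_Y$, and let $\sigma$ be the character of $Y^C\in A(P)$. By Lemma~\ref{lem:idempotent}(1), we have $\pi_e\tau=\pi_e\sigma$. Let $c$ generate $C$. Then $\sigma(h)=\tau(ch)$ for all $h\in K=C_P(C)$. Hence, for a linear character $\epsilon$ of $\langle h\rangle$ with $\epsilon^2=1$,
\[
\langle\sigma|_{\langle h\rangle},\epsilon\rangle=\sum_\lambda\lambda(c)\,\langle\tau|_{C\times\langle h\rangle},\lambda\otimes\epsilon\rangle,
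\]
where $\lambda$ runs over all linear characters of $C$. The right side is twice an algebraic integer, so the left side is even. Since $\sigma$ is self-dual, it follows that $\sigma(1)$ is even and that $\det\sigma$ is trivial on $K$. As $\pi_e$ vanishes outside $C\times K$, we get $[\pi_e\sigma]=[\pi_e\cdot(\sigma+1+\det\sigma)]$. This lies in $D_2(G)$ by Lemma~\ref{lem:permutation}.
\end{proof}

\begin{theorem}\label{thm:symmetric}
Let $\tau$ be a representation of $S_n$. If $p$ is odd, then $[\tau]\in T_p(S_n)$ if and only if all composition multiplicities of $\tau$ modulo $p$ are even. If $p=2$, then $[\tau]\in T_2(S_n)$ if and only if $\tau$ satisfies condition \textup{(2)} of Proposition~\ref{prop:sufficient}.
\end{theorem}
\begin{proof}
Every character of $S_n$ is a virtual permutation character. In particular, every representation is self-dual and is defined over $\Q$.

Let $p$ be odd, and suppose that the multiplicities are even. The decomposition map is surjective \cite[Theorem 33]{Ser}, so there is $\gamma\in R(S_n)$ such that $\tau-2\gamma$ vanishes on the elements of order prime to $p$. Proposition~\ref{prop:sufficient} gives $[\tau]\in T_p(S_n)$.

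Conversely, let $\{\chi,\chi'\}$ be a twin pair in an orbit $O$, as in \Cref{Sec:odd}. Then $\widehat\chi|_Q$ is the sum of the members of $O$, of which only $\chi$ and $\chi'$ are self-dual. So $\chi+\chi'+\widehat\chi$ agrees with a character of the form $\gamma+\gamma^*$ on the elements of order prime to $p$. This property is preserved by lifting. The character of a projective $\Z_pS_n$-lattice is self-dual and vanishes on all other elements. By \Cref{thm:odd}, every class in $T_p(S_n)$ therefore vanishes on such characters. Since $\F_p$ is a splitting field for $S_n$, the composition multiplicities of $\tau$ are its inner products with the indecomposable projective characters. This proves the first statement.

Let $p=2$. The condition is sufficient by Proposition~\ref{prop:sufficient}. Conversely, let $\Theta\in J(S_n)$, and let $\eta$ be a linear character of $\langle g\rangle$ whose order is not divisible by $4$. It is afforded by a lattice $\cO_\eta$ of rank one over an unramified extension. Put $L=\Ind_{\langle g\rangle}^{S_n}\cO_\eta$. As $g$ is conjugate to $g^{-1}$, we also have $L\cong\Ind\cO_{\eta^{-1}}$. Since $J(\langle g\rangle)=0$, Lemma~\ref{lem:formal} gives
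\[
2c_\Theta(L)=c_{\Res\Theta}(\cO_\eta\oplus\cO_{\eta^{-1}})=0.
\]
Thus $\theta(\Theta)$ vanishes on the $\Q_2$-representation with character $\Ind\eta$. If $[\tau]=\theta(\Theta)$, this says that $\langle\tau|_{\langle g\rangle},\eta\rangle$ is even.
\end{proof}

%%----------------------------------------------------------------
\appendix
\section{The groups \texorpdfstring{$C_\ell\rtimes(D_{16}\rtimes C_4)$}{C(l):(D16:C4)}}\label{Sec:example}

Let
\[
P=\langle r,s,g\mid r^8=s^2=g^4=1,\ srs=r^{-1},\ grg^{-1}=r^5,\ gs=sg\rangle,
\]
and let $K=\langle r,s\rangle\cong D_{16}$. For a prime $\ell\equiv1\pmod4$, let $P$ act on $C_\ell$ through a faithful action of $P/K\cong C_4$, and put $G_\ell=C_\ell\rtimes P$. This group has order $64\ell$.

The element $g'=r^2g$ commutes with $t=rs$ and satisfies $g'^2=r^4g^2$, so it has order $4$. Hence $(r,s,g)\mapsto(r,t,g')$ defines an automorphism $\alpha$ of $P$. The subgroups $\langle g\rangle$ and $\langle g'\rangle$ are complements to $K$ that centralize $s$ and $t$, respectively. So $G_\ell$ is of split dihedral type.

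Let $W_+=\Q(\zeta_8)$, where $r$ acts as multiplication by $\zeta_8$, and $s$ and $g$ act as the field automorphisms $\zeta_8\mapsto\zeta_8^{-1}$ and $\zeta_8\mapsto\zeta_8^5$. Let $W_-=W_+\circ\alpha$. Both restrict on $K$ to $\rho+\rho'$, the sum of the two faithful irreducible characters. These two characters are interchanged by $g$, so $W_+$ and $W_-$ are absolutely irreducible. They are distinct, since $g^2$ acts on $W_\pm$ as $\pm1$.

\begin{proposition}\label{prop:example}
We have $T_\ell(G_\ell)\ne D_\ell(G_\ell)$ and $T_2(G_5)\ne D_2(G_5)$.
\end{proposition}
\begin{proof}
Let $p=\ell$. The character $x=W_+-W_-$ vanishes on $K$, and is a virtual permutation character by \Cref{thm:classical}(2). We have $\tau_x=W_++W_-+\widehat W_+$, so $\langle\tau_x,W_+\rangle=1$. On the other hand, let $\sigma$ be a two-dimensional representation of a subgroup $L$ with image $D_{2\ell}$. Then $L=C_\ell\rtimes S$ with $S\le K\times\langle g^2\rangle$. Since $C_\ell$ acts trivially on $W_+$, we have $\langle\sigma,W_+|_L\rangle=0$. Moreover, $W_+|_L$ is a sum of two characters that are conjugate over $\Q$, so its inner product with the rational character $1+\det\sigma$ is even. Thus every element of $D_\ell(G_\ell)$ vanishes on $W_+$, while $[\tau_x]$ does not.

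Now let $p=2$ and $G=G_5$, and put $V=\phi_{C_5}\otimes W_+$. The set $\Lambda$ has one element, so $\langle\tau_G,V\rangle=\langle\delta_\rho,\rho+\rho'\rangle=1$. Let $\gamma$ be any character of a subgroup $L$ that factors through a $2$-group. If $L\ge C_5$, then $\langle\gamma,V|_L\rangle=0$, because $V^{C_5}=0$. Otherwise $L$ is conjugate to a subgroup of $P$, and $\langle\gamma,V|_L\rangle$ is even because
\[
V|_P=\Ind_K^P(\rho+\rho')=2\Ind_K^P\rho.
\]
Thus every element of $D_2(G)$ vanishes on $V$, while $[\tau_G]$ does not.
\end{proof}

The odd $2$-adic valuation for $V$ can also be checked directly. Identify $V$ with $\Q(\zeta_{40})$, with the pairing $\operatorname{Tr}(x\bar y)$. Here $C_5\times\langle r\rangle$ acts as $\mu_{40}$, the element $s$ fixes $\zeta_5$, and $S=\langle s,g\rangle$ acts as the Galois group over $F=\Q(\sqrt{10})$. With $S'=\langle t,g'\rangle$ and $X=f_P(S)-f_P(S')$, we have $\Res_K^PX=f_K(s)-f_K(t)$ and
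\[
\Theta_X=\sum_{U\le\mu_{10}}\mu(|U|)\bigl([G_5/US]-[G_5/US']\bigr).
\]
Only the terms with $U=1$ have invariants in $V$, and $V^S=F$. The field $F_1=\Q(\zeta_5,\sqrt2)$ is cyclic of degree $4$ over $F$, and $1+\sqrt2$ has norm $1$. By Hilbert's Theorem 90, there is $w\in F_1^\times$ with $g(w)=(1+\sqrt2)w$. The identity
\[
\zeta_8^2(1-\zeta_8)=(\sqrt2-1)(1+\zeta_8)
\]
shows that $v=(1+\zeta_8)w$ is fixed by $S'$. So $V^{S'}=Fv$ and $v\bar v\in F$. Therefore $\cC_{\Theta_X}(V)=N_{F/\Q}(v\bar v)$ modulo squares, where $v\bar v=(2+\sqrt2)w\bar w$. There is a single prime of $F_1$ above $2$. It is unramified over $F$, and $2+\sqrt2$ is a uniformizer at it. Hence $v\bar v$ has odd valuation in $F$, and $\ord_2\cC_{\Theta_X}(V)$ is odd.

\begin{remark}
This description identifies $G_5$ with $\Gal(\Q(\zeta_{40},\sqrt[40]7)/\Q(\sqrt{10}))$. The character $\tau_{G_5}$ is self-dual, and is a sum of irreducible characters of degrees $8$, $4$ and $4$. By \cite[Theorem 1.6]{DD09a}, the $2$-parity conjecture holds for the twist by $\tau_{G_5}$ of every elliptic curve over $\Q(\sqrt{10})$ that is semistable above $2$ and $3$. By Proposition~\ref{prop:example}, this twist is not equivalent to a sum of dihedral twists.
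\end{remark}

\end{document}
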